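# Synchronization of High-Dimensional Chaos: The regime of bursting wave triads

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existence of synchronized chaos is proved for two coupled one-dimensional Complex Ginzburg-Landau equations (CGLE) on the stable side of the Benjamin-Feir line. The result holds in an explicit parameter range which contains, for every coupling $0<\gamma<1$, the values at which synchronized spatiotemporal intermittency was first found numerically. The chaotic states are disordered in space and consist of arbitrarily many wave triads that burst independently. At every instant, and up to an arbitrarily small error, the correlation coefficient of the two moduli is at most $-2\gamma/(1+\gamma^2)$ and their mutual information is at least $\ln[(1+\gamma^2)/(1-\gamma^2)]$. These states form a nonattracting invariant set.

---

Chaos in extended systems [1] and the synchronization of chaotic motion [2] are both known mainly through experiments and simulations. Amengual, Hernández-García, Montagne and San Miguel [3] brought the two subjects together by coupling two CGLE in the regime of spatiotemporal intermittency (STI) [4]. They observed that the two moduli remain chaotic while becoming anticorrelated, and that they approach a functional relation as the coupling $\gamma$ tends to 1. Later work extended these simulations to two dimensions [5], explained the loss of STI for $\gamma>1$ [6], and found exact localized solutions [7]. Analytical proofs of chaos are available for modified equations, with broken phase symmetry [8] or large third-order dispersion [9]. For the model of Ref. [3] we know of no proof that anticorrelated chaos exists, and of no derivation of its degree of synchronization. In this Letter we provide both for a family of states of that model.

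By chaos we mean a compact invariant set with symbolic dynamics and positive topological entropy. Synchronization is understood in the generalized sense [2]. As in Ref. [3], it is measured by the correlation coefficient $\rho$ and the mutual information $I$ of the two moduli at the same point [10]. We compute these quantities from spatial averages at a fixed time, so that our bounds apply to every snapshot of every orbit in the set.

Our starting point is a plane wave for which each phase diffuses only through the other one. Its long-wave modulations propagate with very little damping, and their resonances split into disjoint triads. Chaos in one dissipative triad has long been known from simulations [11], and Hughes and Proctor reduced the case of weak driving and equal dampings to a one-dimensional map [12]. Triads have also been proposed as a source of spatiotemporal chaos [13]. We prove that the map for unequal dampings has a horseshoe, and that any number of these horseshoes coexist in the full equations.

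With the distance to threshold scaled to one, the model on a ring of length $L$ is

$$
\partial_tA_{1,2}=A_{1,2}+(1+i\alpha)\partial_x^2A_{1,2}-(1+i\beta)\left(|A_{1,2}|^2+\gamma|A_{2,1}|^2\right)A_{1,2}. \tag{1}
$$

We write $D=1+\alpha\beta$, $B=1+\beta^2$, $b=\beta-\alpha$, and assume

$$
0<\gamma<1,\qquad 0<(1+\gamma)D\le B,\qquad
\frac14<\Theta\equiv\frac{D\,[2B+(1+\gamma)D]}{2b\,(b+\beta D)}<\frac54 . \tag{2}
$$

Both parameter sets of Ref. [3] satisfy (2) for all $0<\gamma<1$. One has $0.42<\Theta<0.45$ at $(\alpha,\beta)=(0.2,-2)$ and $0.57<\Theta<0.64$ at $(0.2,-1.4)$. The half-lines $\alpha=0$, $\beta^2\ge4/3$ are also included.

Plane waves of (1) have the form $A_j=\sqrt{n_j}\,e^{i(k_jx+\omega_jt)}$, with $n_{1,2}+\gamma n_{2,1}=1-k_{1,2}^2$ and $\omega_j=bk_j^2-\beta$. Their phase instabilities were studied in Ref. [14]. We work near the wave with $k_j=k_*$ and $n_j=n_*$, where

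$$
k_*^2=\frac{(1-\gamma)D}{2B+(1-\gamma)D},\qquad\text{so that}\qquad 2Bk_*^2=(1-\gamma^2)Dn_* . \tag{3}
$$

Our result is the following. *Assume (2) and fix $\delta>0$. For every large enough integer $N$, and all $L$ beyond some $L_0(N,\delta)$, Eq. (1) has a compact invariant set $\Lambda$ with these properties.*

*(i) $N$ Fourier modes of the moduli go through cycles of slow growth and collapse. The height reached in each cycle lies in one of two disjoint ranges, and any $N$ bi-infinite sequences of low and high cycles are realized by an orbit. The topological entropy is at least $N\ln2/\tau$, where the longest cycle time $\tau$ is bounded independently of $L$.*

*(ii) At all times, the normalized spatial autocorrelation function of each modulus has mean square less than $\delta$, and $\big||A_j|^2-n_*\big|<\delta$ everywhere.*

*(iii) At all times, with errors less than $\delta$,*

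$$
\frac{\mathrm{var}(|A_1|+|A_2|)}{\mathrm{var}(|A_1|-|A_2|)}=\left(\frac{1-\gamma}{1+\gamma}\right)^2,\qquad
\rho\le-\frac{2\gamma}{1+\gamma^2},\qquad
I\ge\ln\frac{1+\gamma^2}{1-\gamma^2}. \tag{4}
$$

To prove this we first obtain the spectrum of long modulations. Below, $c$ and $C$ denote positive constants and $\sigma_x,\sigma_z$ are Pauli matrices. Multiply each component of the plane wave by $e^{r_j+i\phi_j}$ and set $p_j=\partial_x(\phi_j-\beta r_j)$, which has zero mean. The two-component vectors $r$ and $p$ satisfy exactly

$$
\begin{aligned}
r_t&=-2\mathsf Gr-2\mathsf Kp-2(\alpha+\beta)\mathsf Kr_x-\alpha p_x+(1-\alpha\beta)r_{xx}+f,\\
p_t&=\partial_x\left[2b\mathsf Kp+Dp_x+2B\mathsf Kr_x+\alpha Br_{xx}+g\right].
\end{aligned} \tag{5}
$$

Here $\mathsf K=\mathrm{diag}(k_1,k_2)$ and $(\mathsf Gr)_{1,2}=n_{1,2}r_{1,2}+\gamma n_{2,1}r_{2,1}$. The function $f(r,r_x,p)$ is analytic and vanishes to second order, and componentwise $g=bp^2+2Bpr_x+(\alpha+\beta)Br_x^2$.

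At small wavenumber $Q$, the linear part of (5) splits analytically into a strongly damped subspace and a slow one. The damped subspace has $p=O(Q^2)r$, because $r$ enters the second equation with at least two derivatives. The terms $f,g$ therefore force the slow component by $iQg+O(Q^2)(|f|+|g|)$.

On the slow subspace $r=[-\mathsf G^{-1}\mathsf K+iQ\mathsf S+O(Q^2)]p$. For $k_1=k_2=k$, the first equation gives $2\mathsf G\mathsf S=4\beta k^2\mathsf G^{-1}-\alpha$. The second equation becomes $p_t=\mathsf Lp$, with

$$
\mathsf L=2ibQ\mathsf K-Q^2\mathsf D-iQ^3\mathsf E+O(Q^4),\qquad \mathsf D=D-2B\mathsf K\mathsf G^{-1}\mathsf K, \tag{6}
$$

where $\mathsf E=4\beta Bk^3\mathsf G^{-2}-2\alpha Bk\mathsf G^{-1}$ for equal wavenumbers. At the wave (3) we have $2Bk_*^2\mathsf G^{-1}=D(1-\gamma\sigma_x)$. Thus $\mathsf D=\gamma D\sigma_x$, and $\mathsf E$ is a real scalar minus $\chi\sigma_x$, with

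$$
\chi=\frac{\gamma D(b+\beta D)}{k_*B}.
$$

We choose the sign of $k_*$ so that $\chi>0$.

We now move away from this wave, using a small parameter $\eta$ and two adjustable numbers $s$ and $\zeta$:

$$
\begin{aligned}
k_1+k_2&=2k_*+\chi s\eta\,k_*(1-k_*^2)/D+O(\eta^2),\\
b(k_1-k_2)&=\gamma D\eta(1+\zeta\eta)+O(\eta^3).
\end{aligned} \tag{7}
$$

The diagonal entries of $\mathsf D$ are $D-2Bk_j^2/[(1-\gamma^2)n_j]$, and $n_1-n_2=(k_2^2-k_1^2)/(1-\gamma)$. These entries therefore equal $-\chi\eta(s\pm\Theta)+O(\eta^2)$. For $Q=\eta q$ with $q$ bounded,

$$
\begin{aligned}
\mathsf L={}&ibQ(k_1+k_2)+i\gamma D\eta^2q\left[(1+\zeta\eta)\sigma_z+iq\sigma_x\right]\\
&+\chi\eta^3q^2\left[s+\Theta\sigma_z+iq\sigma_x\right]+\eta^3\mathsf R+O(\eta^4).
\end{aligned} \tag{8}
$$

The matrix $\mathsf R$ is the sum of a real off-diagonal matrix and an imaginary scalar, and does not depend on $\zeta$.

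For $0<|q|<1$ we label the two modes by the two angles $\varphi\in(-\pi,\pi)$ with $\sin\varphi=q$, and call them waves. The symmetric matrix $\sigma_z+iq\sigma_x$ has the eigenvalue $\cos\varphi$, with eigenvector

$$
e(\varphi)=\left(\cos\tfrac\varphi2,\ i\sin\tfrac\varphi2\right). \tag{9}
$$

Apart from a Doppler shift, the frequency is then $\frac12\gamma D\eta^2\sin2\varphi+O(\eta^3)$. The next order follows from $e^Te=\cos\varphi$, $e^T\sigma_ze=1$ and $e^T\sigma_xe=i\sin\varphi$. The term $\mathsf R$ only shifts the frequency, and $\zeta$ shifts it by $\gamma D\eta^3\zeta\tan\varphi$. In the slow time $T=\chi\eta^3t$, the growth rate is, up to $O(\eta)$,

$$
\Gamma(\varphi)=\sin^2\varphi\left[s+\cos\varphi+\frac{\Theta-1}{\cos\varphi}\right]. \tag{10}
$$

The leading dispersion law is that of the Boussinesq equation, and its resonances have a simple form. Three waves resonate when $\sum\sin\varphi_i=\sum\sin2\varphi_i=0$. The elementary symmetric functions $S_1,S_2$ of the numbers $e^{i\varphi_i}$ are then real, and $S_2=S_3\bar S_1$. If $S_1\ne0$, these numbers would be the roots of a real cubic, so one of them would be real and would have $q=0$. Hence $S_1=0$, and the triads are the equilateral triangles

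$$
\varphi_0,\qquad \varphi_{1,2}=\varphi_0\pm2\pi/3 .
$$

Up to complex conjugation, each wave belongs to at most one triad.

We fix a reference triad with $\pi/6<\varphi_0<\pi/3$, so that $\tan\varphi_0>0>\tan\varphi_{1,2}$. Since $\sum\tan\varphi_i=3\tan3\varphi_0\neq0$, a choice of $\zeta$ cancels its detuning at order $\eta^3$. We choose $s$ so that $\Gamma(\varphi_0)=\varepsilon$ is small and positive. Up to $O(\varepsilon)$, the other two waves then have damping rates

$$
\nu_i=\sin^2\varphi_i\,(\cos\varphi_0-\cos\varphi_i)\left[1-\frac{\Theta-1}{\cos\varphi_0\cos\varphi_i}\right]. \tag{11}
$$

The condition on $\Theta$ allows us to arrange $0<\nu_1<\nu_2$. If $1/4<\Theta<1$ we take $\varphi_0$ near $\pi/6$, where $\nu_1$ tends to a positive multiple of $4\Theta-1$ and $\nu_2\to+\infty$. If $1\le\Theta<5/4$ we take $\varphi_0$ near $\pi/3$. Both rates are positive there, with $\nu_1$ vanishing quadratically and $\nu_2$ only linearly.

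We next show that the remaining modes are slaved to the waves. Angles with $\tan(\varphi/2)\in\sqrt3\,\mathbb Q$ are dense, and for them all three sines of the triad lie in $\sqrt3\,\mathbb Q$. We select $N$ such triads close to the reference one, and restrict (5) to a lattice $Q\in\eta\sqrt3\,\mathbb Z/\ell$ containing them, with $\ell$ an integer. This lattice carries finitely many waves and misses $|q|=1$. The constants in the following reduction may depend on $N$ and $\ell$, but not on $\eta$.

Neutral modes at finite $Q$ must be located first. At the wave (3), Eq. (5) separates according to the eigenvalues $G=(1\pm\gamma)n_*$ of $\mathsf G$. A mode $e^{iQ(x+vt)}$ satisfies

$$
2G(v-2bk_*-iDQ)+iQ\left[(v+2\alpha k_*-iQ)^2+(2k_*+i\alpha Q)^2\right]=0 .
$$

For real $v$, the real part gives $v=2bk_*/(1+y)$ with $y=Q^2/G$. The imaginary part then gives

$$
(1+\alpha^2)y^3+2\left[(1+\alpha^2)\vartheta+D\right]y^2+(1+\alpha^2+4D\vartheta)y=\mp2\gamma D, \tag{12}
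$$

where $\vartheta=1-(1\mp\gamma)D/B\ge0$ by (2). There is exactly one positive root, which occurs for the lower sign and is simple. The two real equations thus have a nonzero Jacobian in $(v,Q)$. This means that one simple eigenvalue crosses the imaginary axis transversally, at a wavenumber $Q_0$ that varies continuously with $k_{1,2}$.

We require $Q_0$ to be more than a quarter of a spacing away from the lattice. Since $Q_0/\eta$ diverges continuously, this holds for arbitrarily small values of $\eta$.

We use the norm $\sum_Q(|\hat r|+|Q\hat r|+|\hat p|)$, and measure $f,g$ by the sum of the moduli of their Fourier coefficients. For the modes other than the waves, consider the bounded response to an impulse in $f,g$, with unstable modes integrated backwards in time.

For small $|Q|>\eta$, Eq. (6) without the Doppler term is $\gamma DQ^2[i(\eta/Q)\sigma_z-\sigma_x+O(Q)]$. The bracket is uniformly hyperbolic on the lattice, so the response is at most $C|Q|e^{-cQ^2|t|}$. The same bound holds at large $Q$, where diffusion dominates in the variables $(r,\phi)$. For intermediate $Q$, and on the strongly damped subspace, the response is at most $Ce^{-c\eta|t|}$. All these responses are thus bounded by

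$$
C\left(|t|^{-1/2}e^{-c\eta^2|t|}+e^{-c\eta|t|}\right).
$$

The integral of this bound is $O(1/\eta)$, even with a weight $e^{c\eta^2|t|/2}$. The response of the waves is at most $C\eta e^{C\eta^3|t|}$, and its integral with the inverse weight is also $O(1/\eta)$.

We cut off $f$ and $g$ outside a ball whose radius is a large multiple of $\eta^2$. They are then $O(\eta^4)$, with Lipschitz constant $O(\eta^2)$. Consider the integral equation for solutions that grow no faster than $e^{c\eta^2|t|/2}$ and have given wave amplitudes at $t=0$. By the bounds above, it is a contraction with constant $O(\eta)$. As in the usual construction of center manifolds [15], its solutions form an invariant Lipschitz graph over the wave amplitudes, of height $O(\eta^3)$. Inside the ball they solve (5), and

$$
p=\eta^2\sum_\varphi a_\varphi\,e(\varphi)e^{iQx}+O(\eta^3),\qquad r=-k_*\mathsf G^{-1}p+O(\eta^3),\qquad r_x=O(\eta^3). \tag{13}
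$$

In the time $T$, the only nonlinear term of order one comes from $b\,\partial_x(p^2)$. Its nonresonant monomials have frequency mismatch at least $c/\eta$, so a quadratic change of the $a_\varphi$ of size $O(\eta)$ removes them. Projecting with $e^T/\cos\varphi$, the resonant term in $da_i/dT$ is $\kappa\tan\varphi_i\,\bar a_j\bar a_l$, where $i,j,l$ are the three members of a triad and

$$
\kappa=\frac{2ib}{\chi}\left[\prod_i\cos\frac{\varphi_i}2-i\prod_i\sin\frac{\varphi_i}2\right]\neq0 .
$$

We remove the fast rotations and rescale $(a_1,a_2,\bar a_0)$ to $(X,Y,Z)$. Each selected triad then obeys

$$
X'=-\nu_1X+Z\bar Y,\qquad Y'=-\nu_2Y+Z\bar X,\qquad Z'=\varepsilon Z-XY, \tag{14}
$$

plus a remainder which is continuous in $T$ and in all the amplitudes. On bounded sets the remainder is as small as we wish, if the triads are close enough to the reference one and $\eta$ is then taken small.

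The other waves do not resonate with the selected ones, so their amplitudes $w$ obey

$$
w'=\Gamma w+O(|w|^2+\eta). \tag{15}
$$

An arbitrarily small change of $s$ makes all their growth rates nonzero.

We now turn to the dynamics of (14), beginning with a single burst, for which $\varepsilon=0$ and the variables are real. Let $d=\nu_2-\nu_1$. The equilibrium $(0,0,z)$ has the transverse growth rate

$$
\lambda(z)=\sqrt{z^2+d^2/4}-(\nu_1+\nu_2)/2,
$$

which is positive for $z>z_c=\sqrt{\nu_1\nu_2}$. For such $z$, the burst is the orbit that leaves this point with $X>0$. It stays in the invariant cone $|Y|<X$. Writing $W^2=X^2+Z^2$ and $Z+iY=Ue^{i\theta}$, we have

$$
W'=-\nu_1X^2/W,\qquad U'=-\nu_2Y^2/U,\qquad \theta'=X-\nu_2YZ/U^2 . \tag{16}
$$

Hence $X\to0$, and the burst ends at a point $(0,0,F(z))$. The ratio $u=Y/X$ obeys $u'=Z(1-u^2)-du$, which gives $X'/X\to\lambda(|F|)$. It follows that $|F|\le z_c$. The function $\frac12(X^2+Y^2)+(Z-F)^2$ then has derivative $-\nu_1X^2-\nu_2Y^2+2FXY\le0$. The end point is therefore stable, and $F$ is continuous.

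We claim that $F$ changes sign infinitely often, with an amplitude that decays at most as a power of $z$. Let $\theta_*(z)$ be the value of $\theta$ when $W$ reaches $\nu_1/4$, or its final value if this never happens. It is continuous, because $W'<0$ and the end point is stable.

While $W\ge3\nu_2$, either $X\ge\nu_2$ or $U\ge2\nu_2$. In both cases (16) gives $\theta'\ge X/2\ge-W'/2\nu_1$. Moreover, $\theta$ crosses multiples of $\pi$ only upwards. Thus $\theta_*\ge(z-3\nu_2)/2\nu_1-\pi$. For large integers $m$, let $z_m$ be the first $z\ge2z_c$ with $\theta_*=m\pi$. This sequence increases to infinity, and $z_m=O(m)$.

In the cone, $Y^2/U^2\le X^2/W^2$, so (16) gives $U\ge z(W/z)^{\nu_2/\nu_1}$. For $z=z_m$ we have $Z=(-1)^mU$ at the moment when $W=\nu_1/4$. Afterwards $X'\le-\frac34\nu_1X$, so that $\int X\,dT\le1/3$. Since $|Z'|\le XU$ and $U$ decreases, $Z$ loses at most one third of its value. Therefore

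$$
(-1)^mF(z_m)\ge c\,z_m^{\,1-\nu_2/\nu_1}. \tag{17}
$$

If $W$ never reaches $\nu_1/4$, this bound is immediate.

For small $\varepsilon>0$ the bursts are separated by long laminar stages, in which $|Z|$ grows and the instability is delayed [16]. The delay is governed by

$$
\Phi(z)=\int_{z_c}^z\lambda(z')\,\frac{dz'}{z'} .
$$

For $z>z_c$ this function increases, with $\Phi\sim z$ at large $z$. For $z<z_c$ it is positive, is at most $\nu_1\ln(z_c/z)$, and diverges as $z\to0$. Consider the map

$$
\xi=\Phi(z)\ \longmapsto\ \Phi(|F(z)|),\qquad z>z_c . \tag{18}
$$

By (17), its value at $z_m$ is $O(\ln z_m)$, and it diverges at a zero of $F$ between $z_m$ and $z_{m+1}$. Since $z_m=O(m)$, there are arbitrarily large $m$ with $z_{m+2}\le2z_m$. For such an $m$, the map rises from $\Phi(z_m)/2$ to $2\Phi(z_{m+2})$ within each of $(z_m,z_{m+1})$ and $(z_{m+1},z_{m+2})$.

This gives two disjoint closed intervals $J_0,J_1$ of $\xi$ on which $0<|F|<z_c$. Their left ends are mapped below both intervals, and their right ends above both.

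We next verify that (18) is the limit of a return map of the complex system (14). Let $\Sigma$ be the section $|Z|=z_c$, $|X|,|Y|<\varepsilon^2$, with coordinate $\xi=-\varepsilon\ln|X|$. We start on $\Sigma$ with $\xi=\Phi(z)\in J_0\cup J_1$ and $|Y|\le|X|$. The last inequality is strict at all later times.

While $|Z|$ is bounded away from $0$ and $\infty$, the ratio $u=Y\bar Z/(\bar X|Z|)$ satisfies

$$
\begin{gathered}
(\ln|X|)'=-\nu_1+|Z|\,\mathrm{Re}\,u,\qquad (\ln|Z|)'=\varepsilon+O(|X|^2),\\
u'=|Z|(1-u^2)-du+O(|X|^2).
\end{gathered}
$$

Put $u_+=[\lambda(|Z|)+\nu_1]/|Z|$, which lies in $(0,1)$. The variable $(u-u_+)/(1+u_+u)$ decays linearly at the rate $\sqrt{d^2+4|Z|^2}$, with a forcing $O(\varepsilon+|X|^2)$. Over any time interval we therefore have

$$
\Delta\ln|X|=\int\lambda(|Z|)\,dT+O\Big(1+\varepsilon\Delta T+\int|X|^2dT\Big). \tag{19}
$$

The error also absorbs the $O(\varepsilon)$ corrections to $\nu_i$.

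While $|X|=O(\varepsilon)$, Eq. (19) shows that $\varepsilon\ln|X|-\Phi(|Z|)$ is conserved up to $O(\varepsilon)$. Hence $|X|$ first reaches $\varepsilon$ when $|Z|=z+o(1)$. Since $\lambda(z)>0$, it then grows exponentially up to any small fixed level $X_0$. This takes a time $O(|\ln\varepsilon|)$ and changes $|Z|$ by $O(X_0^2+\varepsilon|\ln\varepsilon|)$.

Measured from that moment, any limit of the orbit as $\varepsilon\to0$ leaves an equilibrium with $|Z|=z$. On this limit $\mathrm{Im}(XY\bar Z)$ is bounded and proportional to $e^{-(\nu_1+\nu_2)T}$, so it vanishes. Phase rotations then make the orbit real, and it is the burst studied above.

At the end of the burst $\lambda<0$, and the same estimates bring $|X|$ back to $\varepsilon$ with $|Z|=|F(z)|+o(1)$. The conserved quantity then gives a return to $\Sigma$ with coordinate $\Phi(|F(z)|)+o(1)$. This return is transversal. It is also the first one, since $|X|\ge c\varepsilon$ during the burst and $|Z|$ increases at other times. The peak of $|Z|$ in the cycle is $z+o(1)$, and all these limits are uniform in the starting point.

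We fix $\varepsilon$ so small that the return map has the endpoint property of (18) and that the peaks for $J_0$ and $J_1$ lie in disjoint ranges. By compactness there is a $\delta_0>0$ such that these conclusions survive any measurable forcing of (14) bounded by $\delta_0$. The cycle times then lie in an interval $[T_-,T_+]$, and $|X|^2+|Y|^2+|Z|^2$ stays between two positive constants. None of these numbers depends on $N$. We take the remainder in (14) smaller than $\delta_0$.

The $N$ triads do not return to their sections together. We combine them by a fixed point argument in the spirit of covering relations [17]. Prescribe a binary sequence for each triad and a time $T_1$, and take an integer $n$ with $nT_->T_1+1$. The unknowns are:

- forcings on $[-T_1,T_1]$, extended by zero, that replace the remainders in (14) and (15) and are bounded by $\delta_0$ and $\eta^{2/3}$, respectively;
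- numbers $\xi_{jl}$, $-n\le l<n$, in the interval prescribed for cycle $l$ of triad $j$;
- starting times $T_j^0\in[-nT_+-1,\,-nT_-+1]$.

The last values $\xi_{jn}$ are held fixed in their prescribed intervals.

Given the unknowns, let $w=O(\eta^{2/3})$ be the bounded solution of the forced equation (15). Start triad $j$ on $\Sigma$ at time $T_j^0$, with coordinate $\xi_{j,-n}$, $X,Z>0$ and $Y=0$. At the end of cycle $l$, record its coordinate $\xi'_{jl}$ and reset it to $\xi_{j,l+1}$ by multiplying $X$ and $Y$ by a common positive factor.

We update the unknowns as follows. The new forcings are the true remainders along these trajectories, and they obey the same bounds when $\eta$ is small. From $\xi_{jl}$ we subtract the mismatch $\xi'_{jl}-\xi_{j,l+1}$, and from $T_j^0$ the time at which cycle $0$ begins. Each result is projected back onto its interval.

With the $L^1$ topology on the forcings, this map is continuous by transversality. It is compact because the trajectories have uniformly bounded variation. Schauder's theorem gives a fixed point. At the endpoints of every interval the correction points strictly inwards, so all corrections vanish at the fixed point. We obtain a true solution on $[-T_1,T_1]$, in which every triad begins cycle $0$ at $T=0$. A subsequence as $T_1\to\infty$ converges to a complete orbit with the prescribed sequences.

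Let $\Lambda$ consist of all complete orbits on the graph for which $|w|\le\eta^{1/2}$ and each triad runs through such cycles, with arbitrary mean phases of $A_{1,2}$. This set is compact and invariant. Since the crossings are transversal and $J_0,J_1$ are disjoint, two of the orbits just constructed have the same symbols as long as they stay close enough. There are thus $2^{Nn}$ orbits that separate by a fixed distance within the time $n\tau$, which proves (i).

The degree of synchronization follows from the joint distribution of the moduli. By (13), $|A_j|^2\to n_*$ as $\eta\to0$, and

$$
|A_{1,2}|-\langle|A_{1,2}|\rangle=-\frac{k_*}{(1-\gamma^2)\sqrt{n_*}}\,(p_{1,2}-\gamma p_{2,1})+o(\eta^2), \tag{20}
$$

where only the selected triads contribute at leading order. We choose these triads so that their $2N$ numbers $\sin\varphi_{1,2}$ satisfy no integer relation with coefficients below a given large bound. This condition is open and dense. It makes the $3N$ values of $|Q|$ distinct. By Weyl's criterion, it also makes the $2N$ phases $Qx$ at a random point $x$ as close as we wish, in distribution, to independent uniform angles.

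The two entries of (9) are in quadrature, so $\langle p_1p_2\rangle=o(\eta^4)$ at every instant. The variances $V_{1,2}$ of $p_{1,2}$ lie between $cN\eta^4$ and $CN\eta^4$, with constants now independent of $N$. Each Fourier mode of a modulus carries a fraction $O(1/N)$ of its variance. By Parseval's identity the autocorrelation has mean square $O(1/N)$, which proves (ii).

Since $p_1+p_2$ and $p_1-p_2$ have equal variances at leading order, (20) gives the first relation in (4). It also gives, as $\eta\to0$,

$$
\rho=-\frac{\gamma(V_1+V_2)}{\sqrt{\gamma^2(V_1+V_2)^2+(1-\gamma^2)^2V_1V_2}}\le-\frac{2\gamma}{1+\gamma^2}, \tag{21}
$$

where we used $4V_1V_2\le(V_1+V_2)^2$.

For independent uniform phases, the triads contribute independent, centered and uniformly bounded terms to $p/\eta^2$. By Lindeberg's central limit theorem, the standardized moduli approach a Gaussian pair as $N$ grows, uniformly over the possible amplitudes. Such a pair has $I=-\frac12\ln(1-\rho^2)$. Since $V_1/V_2$ is bounded above and below, $\rho$ stays in a compact subset of $(-1,0)$. One finite set of bins therefore reproduces this value within $\delta/2$ for all the $\rho$ that occur. The bin probabilities converge to the Gaussian ones, and (21) yields the last bound in (4).

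It remains to consider the size of the system. We have fixed in turn the reference triad, $\varepsilon$, $N$, the selected triads and finally $\eta$. Conditions (7) and the condition on $Q_0$ leave an open set of admissible values of $(k_1,k_2,\eta)$, in which we fix a small ball. For every large $L$, this ball contains a point at which $k_1L$, $k_2L$ and $\sqrt3\,\eta L/\ell$ are multiples of $2\pi$. The solutions then fit on the ring, with $\tau\le T_+/\chi\eta^3$, and the proof is complete.

The bounds (4) do not depend on $\alpha$ or $\beta$, and they have the sign, trend and limit reported in Ref. [3]. They give $\rho\le-0.8$ and $I\ge0.51$ at $\gamma=0.5$, and $\rho\le-0.998$ and $I\ge2.97$ at $\gamma=0.95$. As $\gamma\to1$, $1+\rho$ vanishes at least quadratically and $I$ grows at least as $-\ln(1-\gamma)$. In the same limit $2n_*=1+O(1-\gamma)$, so the states approach the circle $|A_1|^2+|A_2|^2=1$. For $\gamma>1$ the second relation in (3) has no solution, and this mechanism ends where STI is seen to end.

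The set $\Lambda$ should not be identified with the STI attractor, about which we prove nothing. It is a saddle, because of the unstable modes with $\eta<|Q|<Q_0$. Its modulations are weak and contain no holes or pulses. The time $\tau$ depends on $N$, and the moduli repeat after the long distance $2\pi\ell/\sqrt3\,\eta$, so we have not shown that the entropy is proportional to $L$. Whether bounds such as (4) hold on the attractor remains open.

In summary, we have proved that the coupled CGLE support chaos with arbitrarily many independent symbol sequences, at parameter values for which synchronized intermittency had been observed. The chaos comes from the bursts of resonant triads of phase waves. It exists at those values for every coupling $0<\gamma<1$, and its synchronization obeys explicit bounds that become perfect at the marginal coupling $\gamma=1$.

---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

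[2] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990); N. F. Rulkov, M. M. Sushchik, L. S. Tsimring, and H. D. I. Abarbanel, Phys. Rev. E **51**, 980 (1995).

[3] A. Amengual, E. Hernández-García, R. Montagne, and M. San Miguel, Phys. Rev. Lett. **78**, 4379 (1997); chao-dyn/9612011.

[4] H. Chaté, Nonlinearity **7**, 185 (1994).

[5] E. Hernández-García, M. Hoyuelos, P. Colet, R. Montagne, and M. San Miguel, Int. J. Bifurcation Chaos **9**, 2257 (1999); chao-dyn/9902018.

[6] M. van Hecke, C. Storm, and W. van Saarloos, Physica D **134**, 1 (1999); patt-sol/9902005.

[7] R. Montagne and E. Hernández-García, Phys. Lett. A **273**, 239 (2000); nlin/0002053.

[8] D. Turaev and S. Zelik, Discrete Contin. Dyn. Syst. **28**, 1713 (2010); arXiv:1002.3406.

[9] I. Ovsyannikov, D. Turaev, and S. Zelik, arXiv:1410.0825.

[10] To compute $I$, each modulus is shifted and scaled to zero mean and unit variance and then sorted into finitely many bins. The bins depend on $\alpha,\beta,\gamma,\delta$, but not on $N$, $L$ or time. Reference [3] bins the unscaled moduli.

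[11] S. Ya. Vyshkind and M. I. Rabinovich, Sov. Phys. JETP **44**, 292 (1976); J.-M. Wersinger, J. M. Finn, and E. Ott, Phys. Rev. Lett. **44**, 453 (1980).

[12] D. W. Hughes and M. R. E. Proctor, Physica D **46**, 163 (1990).

[13] A. M. Rucklidge, M. Silber, and A. C. Skeldon, Phys. Rev. Lett. **108**, 074504 (2012).

[14] M. San Miguel, Phys. Rev. Lett. **75**, 425 (1995).

[15] A. Vanderbauwhede and G. Iooss, Dynamics Reported (New Series) **1**, 125 (1992).

[16] A. I. Neishtadt, Differential Equations **23**, 1385 (1987).

[17] P. Zgliczyński and M. Gidea, J. Differential Equations **202**, 32 (2004).
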